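\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A necessary and sufficient condition for the h-principle on foliated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertelson proved the h-principle for open, foliated invariant relations on foliated manifolds that carry a generic proper function without leafwise local maxima. We determine exactly when the h-principle holds for all open relations invariant under isotopies along the leaves: no leaf may be relatively compact, and the relatively compact leaves of the complement of any compact set must have relatively compact union. More generally, we characterize the pairs of closed subsets of an arbitrary foliated manifold on which the h-principle for extensions holds. In particular, the h-principle holds near every compact set that contains no leaf, and the genericity hypothesis in Bertelson's theorem can be dropped. Applications to regular Poisson structures are given.
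\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Gromov's h-principle for open, invariant relations on open manifolds \cite{Gv-69,Gv-book} was extended to foliations by Bertelson, in the following form.

\begin{thm}[\cite{B}]\label{old}
Let $(M,\F)$ be a foliated manifold that carries a smooth function $f:M\to[0,\infty)$ which is proper, has no leafwise local maxima, and is $\F$-generic. Then every open, foliated invariant differential relation on $M$ satisfies the parametric h-principle.
\end{thm}

Such a foliated manifold is called {\em open}. Genericity is a transversality condition on the $2$-jet of $f$, and the proof in \cite{B} rests on a detailed study of the leafwise gradient flow of $f$. As far as we know, Theorem~\ref{old} has remained the general result for a fixed foliation (see the accounts in \cite{CF,DM}). The later h-principles of Fernandes and Frejlich \cite{FF} and of Datta and Mukherjee \cite{DM} allow the foliation to be deformed.

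The theorem leaves several questions. It is observed in \cite[\S3.3]{B} that a perturbation making $f$ generic may create leafwise local maxima, so that the last hypothesis is not obviously redundant. Openness is also hard to recognize: the case of locally trivial fibrations with open fibers is left undecided in \cite[\S7]{B}. Above all, the examples of \cite{B-f} show that some hypothesis is needed, but not which one is the right one. We answer these questions by means of a topological condition.

Throughout, $M$ is a manifold of dimension $m$ without boundary and $\F$ is a smooth foliation of dimension $n\geq1$. A subset of $M$ is {\em bounded} if its closure in $M$ is compact. A {\em leaf of an open set} $U\subset M$ is a leaf of $\F|_U$.

\begin{dfn}\label{convex}
Let $B\subset A$ be closed subsets of $M$. The {\em hull} $H_A(B)$ is the union of $B$ and of those leaves of $M-B$ that are bounded and contained in $A$. The pair $(A,B)$ is {\em $\F$-convex} if
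\begin{enumerate}
\item[(C1)] $H_A(B)=B$,
\item[(C2)] $H_A(B\cup K)-B$ is bounded for every compact set $K\subset A$.
\end{enumerate}
\end{dfn}

A relation is {\em leafwise invariant} if it is invariant under the compactly supported isotopies that move each point within its leaf (Definition~\ref{inv}). Every foliated invariant relation is leafwise invariant. Isotopies along the leaves are the ones produced by the gradient flow in \cite{B}, and the ones under which the leafwise symplectic forms in a given cohomology class are invariant.

\begin{thm}\label{global}
For a foliated manifold $(M,\F)$, the following are equivalent.
\begin{enumerate}
\item[i)] The pair $(M,\emptyset)$ is $\F$-convex. That is, $\F$ has no bounded leaf and, for every compact set $K$, the union of the bounded leaves of $M-K$ is bounded.
\item[ii)] There is a continuous proper function $M\to[0,\infty)$ without leafwise local maxima.
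\item[iii)] $(M,\F)$ is open.
\item[iv)] Every open, leafwise invariant relation satisfies the parametric h-principle.
\item[v)] Every open, leafwise invariant relation of order one that has a section has a solution.
\end{enumerate}
\end{thm}

Thus both genericity and smoothness can be removed from Theorem~\ref{old}, and for leafwise invariant relations no further weakening is possible. The equivalence of $i)$ and $iv)$ is a special case of our main result, in which nothing is assumed about the foliation.

\begin{thm}\label{main}
Let $B\subset A$ be closed subsets of a foliated manifold $(M,\F)$. The parametric h-principle for extensions holds on $(A,B)$ for every open, leafwise invariant relation if and only if $(A,B)$ is $\F$-convex.
\end{thm}

\begin{cor}\label{compact}
The parametric h-principle holds near a compact set $A$ for every open, leafwise invariant relation if and only if $A$ contains no leaf of $\F$. The same is true with ``foliated invariant'' in place of ``leafwise invariant''.
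\end{cor}

For instance, if $M$ is closed and all leaves are dense, the h-principle holds outside any ball, however small. A compact set containing no leaf need not have any neighborhood to which Theorem~\ref{old} applies (Example~\ref{sphere}).

The relations that prove the necessity of (C2) need not be invariant under isotopies that permute the leaves. Within the smaller class of foliated invariant relations, we obtain the following converse to Theorem~\ref{old}.

\begin{thm}\label{foliated}
A foliated manifold $(M,\F)$ is open if and only if every open, foliated invariant relation satisfies the parametric h-principle on $M$ and the parametric h-principle for extensions on pairs $(M,K)$ with $K$ compact and arbitrarily large.
\end{thm}

We do not know whether the clause about extensions can be omitted from this last statement; see Example~\ref{ray}.

The conditions of Definition~\ref{convex} have a history in analysis. For the orbits of a vector field, $i)$ is the global solvability condition of Duistermaat and H\"ormander \cite[\S6.4]{DH}. When $A$ is the plane, foliated by one leaf, (C1) and (C2) are the hypotheses of Arakelian's theorem \cite{RR}. Bertelson \cite{B-f} already used pieces of leaves with compact closure in their leaf to recognize that certain foliations are not open. Our proof that $i)$ implies $iii)$ adapts the construction of subharmonic exhaustion functions \cite{GW} given by Demailly \cite{D} and by Napier and Ramachandran \cite{NR}; compare also \cite{HL}, where hulls are defined by functions. On the side of h-principles, we use only the holonomic approximation theorem of Eliashberg and Mishachev over a cube. They point out in \cite[\S2.3]{EM} that it requires isotopies in one direction only, and so recover a theorem of Gromov on products with $\R$. That remark is the starting point of our argument, which does not use Theorem~\ref{old}.

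Section~\ref{hp} fixes the terminology and Section~\ref{outline} describes the ideas. Section~\ref{conv} contains the topological preliminaries. Sections~\ref{function}, \ref{solutions} and~\ref{relations} construct, in turn, a subharmonic function, solutions on convex pairs, and relations without solutions on the other pairs. The results stated above are deduced in Section~\ref{proofs}. Examples, including fibrations, are in Section~\ref{examples}, and Poisson structures are treated in Section~\ref{Poisson}.

\section{H-principles}\label{hp}

\subsection{The h-principle for extensions}

Let $E\to M$ be a locally trivial fibration, $E^k$ its bundle of $k$-jets of sections, and $\Omega\subset E^k$ an open subset, that is, an {\em open relation of order $k$}. A section of $E^k$ is {\em holonomic} if it has the form $j^kf$, and $f$ is a {\em solution} if $j^kf$ takes its values in $\Omega$.

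Let $S=[0,1]^p$, with $p\geq0$, and let $S'$ be a union of faces of $S$, possibly empty. A {\em family} over an open set $V\subset M$ is a continuous map $\sigma:V\times S\to\Omega$ such that each $\sigma_s=\sigma(\cdot,s)$ is a section. It is {\em holonomic near} a set $C\subset V\times S$ if $C$ has an open neighborhood $\W$ such that each $\sigma_s$ is holonomic on $\{x\,;\,(x,s)\in\W\}$. Since $S$ is compact, every neighborhood of a product $B\times S$ contains one of the form $U\times S$.

\begin{dfn}\label{ext}
Let $B\subset A$ be closed subsets of $M$. The relation $\Omega$ satisfies the {\em parametric h-principle for extensions on $(A,B)$} if the following holds. Let $\sigma$ be a family over a neighborhood $V$ of $A$, holonomic near $B\times S$, such that $\sigma_s$ is holonomic for $s\in S'$. Then, over a possibly smaller neighborhood of $A$, the family $\sigma$ is homotopic to a family of holonomic sections, by a homotopy that is stationary near $B\times S$ and for $s\in S'$.
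\end{dfn}

For $B=\emptyset$ this is the parametric h-principle {\em near $A$}. If moreover $A=M$, it is the parametric h-principle, which implies that $j^k$ is a weak homotopy equivalence from solutions to sections of $\Omega$.

We will form convex combinations of sections, with the following meaning. Embed $E$ over $M$ in a product $M\times\R^N$, and choose a smooth fiberwise retraction of a neighborhood of $E$ onto $E$. The jets that this retraction sends into $\Omega$ form an open subset $\tilde\Omega\supset\Omega$ of the vector bundle $J^k(M,\R^N)$. A homotopy in $\tilde\Omega$ is sent to a homotopy in $\Omega$, which is stationary, or holonomic, wherever the first one is. It therefore suffices to construct homotopies in $\tilde\Omega$.

\begin{lem}\label{thicken}
A family $\sigma$ as in Definition~\ref{ext} is homotopic over $V$ to a family that is holonomic near $V\times S'$, by a homotopy that is stationary near $B\times S$ and for $s\in S'$.
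\end{lem}

\Pf Let $f_s:V\to\R^N$ be the $0$-jet part of $\sigma_s$, and let $U\subset V$ be a neighborhood of $B$ on which all the $\sigma_s$ are holonomic. Choose a smooth function $\chi$ supported in $U$ and equal to $1$ near $B$, and a retraction $\rho$ of a neighborhood of $S'$ onto $S'$. For $s$ near $S'$, put $g_s=\chi f_s+(1-\chi)f_{\rho(s)}$. The jet $j^kg_s(x)$ is continuous in $(x,s)$, and equals $\sigma_s(x)$ if $s\in S'$ or if $x$ is near $B$. Hence the segment joining these two jets lies in $\tilde\Omega$ for $(x,s)$ in an open neighborhood of $V\times S'$. Let $\nu:V\times S\to[0,1]$ be supported in that neighborhood and equal to $1$ near $V\times S'$. The homotopy is $(1-\tau\nu)\sigma_s+\tau\nu\,j^kg_s$, $\tau\in[0,1]$.
\cqfd

\subsection{Invariant relations}

An isotopy $\varphi_\tau$ of $M$, with $\tau\in[0,1]$ and $\varphi_0={\rm Id}$, is {\em leafwise} if its generating vector field $X_\tau$ is tangent to $\F$. An isotopy $\ol\varphi_\tau$ of $E$ covering $\varphi_\tau$ acts on local sections by $\varphi_\tau\cdot f=\ol\varphi_\tau^{\,-1}\circ f\circ\varphi_\tau$. It thus acts on $E^k$ and on sections of $E^k$, and it preserves holonomicity.

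\begin{dfn}\label{inv}
A relation $\Omega$ is {\em leafwise invariant} if every compactly supported leafwise isotopy is covered by an isotopy of $E$ that preserves $\Omega$ and is the identity over the complement of the support.
\end{dfn}

{\em Foliated invariance} \cite[\S1.2]{B} asks for a lift preserving $\Omega$ of every isotopy that preserves $T\F$. That lift must be stationary after a given time over any open set where the isotopy is. The relations of Section~\ref{relations} have lifts with this stronger property for all leafwise isotopies, compactly supported or not. Theorems~\ref{global} and~\ref{main} thus hold with either convention on supports and lifts.

\subsection{Holonomic approximation}

Write the points of $\R^m=\R^{m-1}\times\R$ as $(u,t)$, and let $I=[-2,2]^{m-1}\times\{0\}$.

\begin{thm}[{\cite[1.3.1]{EM}}]\label{HA}
Let $\Phi$ be a section of $J^k(\R^m,\R^l)$ defined near $I$ and holonomic near $\partial I$, and let $\delta,\eps>0$. There are a smooth function $g:\R^{m-1}\to(-\delta,\delta)$ and a holonomic section, defined near the graph of $g$ over $I$, that is $\eps$-close to $\Phi$.
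\end{thm}

The lifts in Definition~\ref{inv} are not assumed to depend continuously on the isotopy. We therefore need a parametric version in which $g$ does not depend on the parameter. Let $Q$ be the closed ball of radius $3/2$ about the origin of $\R^m$, and put $D_g=\{(u,g(u))\,;\,|u|\leq1\}$.

\begin{lem}\label{uniform}
Let $\sigma_s$, $s\in S$, be a continuous family of sections of $J^k(\R^m,\R^N)$, and let $\delta,\eta>0$. There are a smooth function $g$ with $|g|<\delta$, a neighborhood $G\subset Q$ of $D_g$, and maps $h_s:G\to\R^N$ with $j^kh_s(x)$ continuous in $(x,s)$, such that $|j^kh_s-\sigma_s|<\eta$ on $G$.
\end{lem}

\Pf Assume $\delta<1/2$, so that $D_g\subset\Int Q$. Let $P_{s,y}$ be the polynomial map of degree at most $k$ whose jet at $y$ is $\sigma_s(y)$. Choose smooth functions $\chi_1,\dots,\chi_l\geq0$, supported in $(-2,2)^m$, with sum $1$ on $Q$, and a point $y_i$ in the support of each $\chi_i$. If the supports are small enough, uniform continuity gives
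$$
\Big|\sum_i\chi_i(x)\,j^kP_{s,y_i}(x)-\sigma_s(x)\Big|<\eta/2\qquad\mbox{on }Q\times S.
$$
Let $\Phi(x)$ be the jet at $x$ of the {\em constant} map with value $(\chi_1(x),\dots,\chi_l(x))$. This section vanishes near $\partial I$. Theorem~\ref{HA} provides $g$, and functions $a_1,\dots,a_l$ near $D_g$, such that $a_i-\chi_i$ and the derivatives of $a_i$ of orders $1$ to $k$ are smaller than $\eps$. Put $h_s=\sum_ia_iP_{s,y_i}$. By the Leibniz rule, $j^kh_s$ differs from $\sum_i\chi_i\,j^kP_{s,y_i}$ by at most $c\eps$, where $c$ depends only on the polynomials. Take $\eps<\eta/(2c)$.
\cqfd

\section{Outline of the proof}\label{outline}

The usual proofs of the h-principle compress the manifold into a neighborhood of a skeleton. We work instead one flow box at a time. Suppose that the leaf through a point $x$ of $A$ contains a point outside $A$. A flow box around an arc between the two contains a region, which we call a {\em pocket}, bounded by two disks. One of them, the floor, misses $A$. The other one, the lid, is transverse to the flow. Holonomic approximation makes a section holonomic near the lid. Since the floor misses $A$, the part of $A$ inside the pocket can be pushed against the lid. This extends a solution from the complement of the pocket in $A$ to the whole of $A$.

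Pockets may overlap in any way, because the only requirement, that the floor miss $A$, survives when $A$ is made smaller. Condition (C1) thus allows one to cross any compact region in finitely many steps. Condition (C2) makes the resulting infinite process locally finite. Each pocket also carries an explicit function that is leafwise subharmonic on $A$, and a sum of such functions proves openness.

For the converse, suppose that a compact set $K$ cuts off bounded pieces of leaves $L_j$ that reach farther and farther. Any solution is bounded on $K$. We look for a relation that forces it to be large on the boundary of $L_j$. If $L_j$ lies in a compact leaf, the divergence theorem provides one. In general $L_j$ has infinite volume and may accumulate on itself, and we use a degree argument. We construct a map $z$ from the leaves concerned to $\R^n$ that has one zero in each $L_j$ and whose graph is closed in $M\times\R^n$. The graph of any map $w:M\to\R^n$ must meet the graph of $z$ over some $L_j$, and the relation is designed to forbid this.

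\section{Convexity}\label{conv}

\subsection{Pockets}

\begin{dfn}
Let $O\subset M$ be open. Consider a chart identifying an open subset of $O$ with $\R^{m-1}\times\R$, with coordinates $(u,t)$, such that $\partial_t$ is tangent to $\F$. The set
$$
\Lambda=\{|u|^2-1<t<0\}
$$
is called a {\em pocket in $O$}. Its boundary consists of the {\em lid} $D=\{|u|\leq1,\ t=0\}$ and the {\em floor} $\{|u|\leq1,\ t=|u|^2-1\}$.
\end{dfn}

If the floor misses a closed set $A$, then by compactness, for all small $\eps>0$,
\begin{equation}\label{gap}
t\geq|u|^2-1+\eps\qquad\mbox{on }A\cap\ol\Lambda .
\end{equation}

\begin{lem}\label{pocket}
Let $A$ be closed, $O$ open and $x\in A\cap O$. If the leaf of $O$ through $x$ is not contained in $A$, then $x$ lies in a pocket in $O$ whose floor misses $A$.
\end{lem}

\Pf Join a point $x'\notin A$ to $x$ by an embedded arc in that leaf. Extend the velocity of the arc to a vector field tangent to $\F$. Flowing from a small $(m-1)$-disk through $x'$, transverse to this field and disjoint from $A$, we get a flow box in $O$ that contains the arc. Reparameterize it by $\R^{m-1}\times\R$, so that the flow lines are vertical, the disk is $\{t=-1\}$ and $x=(0,-1/2)$. Then replace $t$ by $t+|u|^2$.
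\cqfd

\subsection{Hulls}

Recall that, in an open set $U$, the closure of a union of leaves of $U$ is again a union of leaves of $U$. The next lemma is an immediate consequence.

\begin{lem}\label{max}
Let $K$ be closed, $L$ a bounded leaf of $M-K$, and $f$ a continuous function defined near $\ol L$. If the maximum of $f$ on $\ol L$ is attained at a point outside $K$, that point is a leafwise local maximum of $f$.
\end{lem}

Fix compact sets $\emptyset=K_0,K_1,\dots$ with $K_i\subset\Int K_{i+1}$ and with union $M$.

\begin{lem}\label{exhaustion}
Let $(A,B)$ be $\F$-convex and put $B_i=H_A(B\cup(K_i\cap A))$. Then $B=B_0\subset B_1\subset\cdots$ are closed subsets of $A$, each $B_i-B$ is bounded, and $H_A(B_i)=B_i$. In particular, no leaf of $M-B_i$ is contained in any $B_j$.
\end{lem}

\Pf The hull is increasing in its argument, because a leaf of a smaller open set lies in a leaf of a larger one. Conditions (C1) and (C2) say that $B_0=B$ and that $B_i-B$ is bounded. Write $B'=B\cup(K_i\cap A)$. The closure of $B_i-B'$ in $M-B'$ is a union of leaves of $M-B'$, is bounded, and lies in $A$. It therefore equals $B_i-B'$, so that $B_i$ is closed. Finally, the leaves of $M-B_i$ are the leaves of $M-B'$ that are not in $B_i$. None of them is both bounded and contained in $A$.
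\cqfd

\section{Construction of a subharmonic function}\label{function}

Fix a Riemannian metric on $M$. Let $\nabla_\F$ and $\Delta_\F$ denote the gradient and the Laplacian along the leaves, so that $\Delta_\F f\leq0$ at a leafwise local maximum of $f$.

\begin{lem}\label{barrier}
Let $\Lambda$ be a pocket whose floor misses the closed set $A$. There is a smooth function $\beta\geq0$ on $M$, vanishing with all its derivatives outside $\Lambda$, such that $\beta>0$, $\partial_t\beta<0$ and $\Delta_\F\beta>0$ on $A\cap\Lambda$.
\end{lem}

\Pf Take $\eps$ as in (\ref{gap}), and a smooth function $\chi\geq0$ equal to $0$ on $(-\infty,\eps/4]$ and to $1$ on $[\eps/2,\infty)$. For $\lambda>0$, put $\beta=\chi(t+1-|u|^2)\,e^{\lambda/t}$ on $\Lambda$ and $\beta=0$ elsewhere. Near a point of $A\cap\Lambda$ we have $\beta=e^{\lambda/t}$, and
$$
\Delta_\F\beta=\lambda t^{-4}e^{\lambda/t}\left((\lambda+2t)\,|\nabla_\F t|^2-t^2\Delta_\F t\right).
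$$
Since $\partial_t$ is tangent to $\F$, the field $\nabla_\F t$ has no zero on the compact set $\ol\Lambda$. The right hand side is thus positive on $\Lambda$ for large $\lambda$.
\cqfd

\begin{prop}\label{subharmonic}
If $(M,\emptyset)$ is $\F$-convex, there is a smooth proper function $f:M\to[1,\infty)$ with $\Delta_\F f>0$.
\end{prop}

\Pf The sets $B_i$ of Lemma~\ref{exhaustion} are compact and contain the $K_i$. Passing to a subsequence, assume that $B_0=\emptyset$ and $B_i\subset\Int B_{i+1}$. Put $B_{-1}=\emptyset$ and $C_i=B_{i+1}-\Int B_i$ for $i\geq0$. By Lemma~\ref{pocket}, the compact set $C_i$ is covered by finitely many pockets in $M-B_{i-1}$ whose floors miss $B_{i+1}$. Let $\beta_i\geq0$ be the sum of the corresponding functions of Lemma~\ref{barrier}. Then $\beta_i=0$ on $B_{i-1}$ and $\Delta_\F\beta_i\geq0$ on $B_{i+1}$, while $\beta_i$ and $\Delta_\F\beta_i$ are positive on $C_i$.

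Choose $c_0,c_1,\ldots>0$ successively so that $f_i=c_0\beta_0+\dots+c_i\beta_i$ satisfies $f_i>i+1$ and $\Delta_\F f_i>0$ on $C_i$. The later terms do not spoil these inequalities. The locally finite sum $f=\sum_ic_i\beta_i$ has the required properties.
\cqfd

\section{Construction of solutions}\label{solutions}

In this section $\Omega$ is an open, leafwise invariant relation, and all families are defined over a fixed open set $V$. A family is {\em admissible} if it is holonomic near $V\times S'$. Given an open set $O\subset V$, a {\em modification in $O$} is a homotopy of families that is stationary near $V\times S'$ and over the complement of a compact subset of $O$. Modifications preserve admissibility.

\subsection{Crossing one pocket}

\begin{lem}\label{transport}
Let $A\subset V$, and let $\varphi_\tau$ be a leafwise isotopy with compact support in $O$. An admissible family that is holonomic near $\varphi_1(A)\times S$ can be made holonomic near $A\times S$ by a modification in $O$.
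\end{lem}

\Pf Let $C$ be the support of the isotopy. There are open neighborhoods $G$ of $C$ and $S''$ of $S'$ such that $\sigma_s$ is holonomic on $G$ for $s\in S''$. Let $b:S\to[0,1]$ be continuous, equal to $0$ near $S'$ and to $1$ near $S-S''$. Then $\varphi_{\tau b(s)}\cdot\sigma_s$ is a modification in $O$.

Its end is holonomic near every point $(x,s)$ of $A\times S$. Indeed, if $x\notin C$, nothing has changed near $x$, and $x=\varphi_1(x)$. If $x\in C$ and $s\in S''$, we use that the isotopy preserves $G$. If $s\notin S''$, then $b=1$ near $s$ and the hypothesis applies.
\cqfd

\begin{lem}\label{lid}
Let $A'\subset V$ be a closed subset of $M$, and $D$ the lid of a pocket in $O$. An admissible family that is holonomic near $A'\times S$ can be made holonomic near $(A'\cup D)\times S$ by a modification in $O$.
\end{lem}

\Pf Let $\mu:V\times S\to[0,1]$ be smooth, supported in an open set where $\sigma$ is holonomic, and equal to $1$ on an open neighborhood $\W$ of $(A'\times S)\cup(V\times S')$. Let $U$ be an open neighborhood of $A'$ with $U\times S\subset\W$. In the chart of the pocket, choose a smooth function $\kappa$ with values in $[0,1]$ and with compact support disjoint from $A'$, equal to $1$ near the compact set $D-U$. The closure of $D\cap\{\kappa<1\}$ is a compact subset of $U$. Fix $\delta>0$ so small that its $\delta$-neighborhood lies in $U$ and that $\delta\,|\partial_t\kappa|<1$.

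Apply Lemma~\ref{uniform} in the chart, with this $\delta$ and a number $\eta$ to be specified. Let $f_s$ be the $0$-jet part of $\sigma_s$, and put
$$
h'_s=h_s+\mu(\cdot,s)\,(f_s-h_s)\qquad\mbox{on }G.
$$
Near the support of $\mu$ we have $j^kf_s=\sigma_s$. Hence $|j^kh'_s-\sigma_s|\leq c\eta$, where $c$ depends only on $\mu$. Take $\eta$ so small that the closed $c\eta$-neighborhood of the compact set $\sigma(Q\times S)$ lies in $\tilde\Omega$. Let $\nu:V\to[0,1]$ have compact support in $G$ and be equal to $1$ near $D_g$. Then
$$
(1-\tau\nu)\,\sigma_s+\tau\nu\,j^kh'_s
$$
defines a modification in $O$, stationary on $\W$. Its end is holonomic near $(U\cup D_g)\times S$.

By the choice of $\delta$, the formula $\varphi_\tau(u,t)=(u,t+\tau\kappa(u,t)g(u))$ defines a leafwise isotopy with compact support in $O$. It fixes $A'$. The map $\varphi_1$ sends the points of $D$ where $\kappa=1$ into $D_g$, and the other points of $D$ into $U$. Lemma~\ref{transport}, applied to $A'\cup D$, concludes the proof.
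\cqfd

\begin{prop}\label{cross}
Let $A\subset V$ be a closed subset of $M$, and $\Lambda$ a pocket in $O$ whose floor misses $A$. An admissible family that is holonomic near $(A-\Lambda)\times S$ can be made holonomic near $A\times S$ by a modification in $O$.
\end{prop}

\Pf By Lemma~\ref{lid}, we may assume that the family is holonomic on $U\times S$, where $U$ is an open neighborhood of $(A-\Lambda)\cup D$. Choose $\eps$ so that (\ref{gap}) holds and $\Lambda\cap\{t\geq-\eps\}\subset U$. Let $\lambda\geq0$ be a smooth function with compact support in $\Lambda$, equal to $1$ on the compact set $\{|u|^2-1+\eps\leq t\leq-\eps\}$. The flow of $\lambda\partial_t$ is leafwise and fixes $A-\Lambda$. In time one it carries $A\cap\Lambda$ into $\Lambda\cap\{t\geq-\eps\}$. It thus carries $A$ into $U$, and Lemma~\ref{transport} applies.
\cqfd

\subsection{Convex pairs}

\begin{prop}\label{sufficient}
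The relation $\Omega$ satisfies the parametric h-principle for extensions on every $\F$-convex pair $(A,B)$.
\end{prop}

\Pf Let $\sigma$ be a family over $V\supset A$ as in Definition~\ref{ext}. By Lemma~\ref{thicken} we may assume it admissible. With the notation of Lemma~\ref{exhaustion}, put $O_i=V-(B_i\cup K_i)$. Since $A\cap K_i\subset B_i$, we have $B_{i+1}-B_i\subset O_i$. We claim that an admissible family that is holonomic near $B_i\times S$ can be made holonomic near $B_{i+1}\times S$ by a modification in $O_i$.

First, no leaf $L'$ of $O_i$ is contained in $B_{i+1}$. Suppose one is, and let $L$ be the leaf of $M-B_i$ containing it. A point of the closure of $L'$ in $L$ lies in $B_{i+1}-B_i\subset O_i$, hence in $L'$. Thus $L'$ is open and closed in $L$. This gives $L\subset B_{i+1}$, contrary to Lemma~\ref{exhaustion}.

Now let the family be holonomic on $U\times S$, with $U$ an open neighborhood of $B_i$. The set $B_{i+1}-U$ is compact. By Lemma~\ref{pocket}, it is covered by pockets $\Lambda_1,\dots,\Lambda_l$ in $O_i$ whose floors miss $B_{i+1}$. Put
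$$
A_r=B_{i+1}-(\Lambda_{r+1}\cup\dots\cup\Lambda_l),\qquad 0\leq r\leq l.
$$
Then $A_0\subset U$, $A_l=B_{i+1}$, $A_{r-1}=A_r-\Lambda_r$, and the floor of $\Lambda_r$ misses $A_r$. The claim follows from $l$ applications of Proposition~\ref{cross}.

Perform these modifications for $i=0,1,\dots$, the $i$-th one during the time interval $[1-2^{-i},1-2^{-i-1}]$. Their supports are compact subsets of the $O_i$, so they form a locally finite collection and their union is a closed set disjoint from $B$. We obtain a homotopy over $V$ that is stationary near $B\times S$ and for $s\in S'$. Its end is holonomic near $A\times S$, because a point of $A\cap\Int K_i$ lies in $B_i$ and the modifications of index at least $i$ do not affect $K_i$.
\cqfd

\begin{rmk}{\rm
The foliation enters this proof through the existence of flow boxes around arcs in leaves, which also yields the fact that closures of unions of leaves are unions of leaves. The dimension of the leaves plays no role. Proposition~\ref{sufficient} therefore holds, with the same proof, for singular foliations in the sense of Stefan \cite{St}.
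}\end{rmk}

\section{Construction of relations without solutions}\label{relations}

This section is devoted to the following statement.

\begin{prop}\label{necessary}
Suppose that $(A,B)$ is not $\F$-convex. Then there is an open, leafwise invariant relation $\Omega$ of order one, on a vector bundle over $M$, such that
\begin{enumerate}
\item[a)] $\Omega$ has a section over $M$ that coincides near $B$ with the jet of the zero section,
\item[b)] no solution of $\Omega$ defined near $A$ vanishes near $B$.
\end{enumerate}
\end{prop}

By hypothesis there are a compact set $K\subset A$, distinct bounded leaves $L_j\subset A$ of $M-(B\cup K)$, and points $x_j\in L_j$, indexed by a set $J$, of one of two kinds.
\begin{enumerate}
\item[-] If (C1) fails, $K=\emptyset$ and $J=\{1\}$.
\item[-] Otherwise (C2) fails, $J=\{1,2,\dots\}$, and the sequence $x_j$ leaves every compact set. The $L_j$ can be taken distinct because each is bounded.
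\end{enumerate}
Let $\zeta:M\to[0,1]$ be smooth, equal to $0$ near $K$ and to $1$ outside a compact set $K'$. In the first case take $\zeta=1$ and $K'=\emptyset$. Let $F_j$ be the leaf of $\F$ through $x_j$. The frontier of $L_j$ in $F_j$ lies in $B\cup K$. After passing to a subsequence, we may assume that no $x_j$ is in $K'$, and that the $F_j$ are all compact or all noncompact.

Choose a locally finite collection of disjoint foliated charts $U_j$, centered at the $x_j$, with closures disjoint from $B\cup K'$. Denote the leafwise coordinates in each of them by $\xi=(\xi_1,\dots,\xi_n)$, ranging over $\R^n$. Let $P_j\subset L_j$ be the disk $\{|\xi|\leq1\}$ in the plaque of $x_j$. Let $\chi_j:M\to[0,1]$ be smooth, compactly supported in $U_j$ and equal to $1$ on $P_j$. Finally, fix a complete Riemannian metric on $M$.

\subsection{Compact leaves}

Suppose that the $F_j$ are compact. Volumes and divergences are taken along the leaves. Choose $c_j$ with $c_j\vol(P_j)\geq(j+1)\vol(L_j)$, and put $\theta=1-\sum_jc_j\chi_j$. Then
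\begin{equation}\label{mass}
\int_{L_j}\zeta\,\theta\leq-j\vol(L_j).
\end{equation}
Let $\Omega$ be the open relation $\dv Y+\theta>0$ on sections $Y$ of $T\F$.

To see that it is leafwise invariant, we imitate the lift due to Giroux that is used in \cite[\S8]{B}. Let $\varphi_\tau$ be a leafwise isotopy, with generating field $X_\tau$ and leafwise Jacobian $\rho_\tau>0$. The formula
$$
\varphi_\tau\cdot Y=\rho_\tau\,\varphi_\tau^*Y+\int_0^\tau\rho_r\,\varphi_r^*(\theta X_r)\,dr
$$
is the action of a fiberwise affine lift of $\varphi_\tau$. We have $\dv(\rho_r\,\varphi_r^*Y)=\rho_r\,\varphi_r^*(\dv Y)$ and $\frac{d}{dr}(\rho_r\,\varphi_r^*\theta)=\rho_r\,\varphi_r^*\dv(\theta X_r)$. Hence
$$
\dv(\varphi_\tau\cdot Y)+\theta=\rho_\tau\,\varphi_\tau^*(\dv Y+\theta),
$$
and $\Omega$ is preserved.

For $a)$, assign to $x$ the $1$-jet with value $0$ whose derivative is $(1-\theta(x))/n$ times the orthogonal projection $T_xM\to T_x\F$. It lies in $\Omega$, and $\theta=1$ near $B$.

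For $b)$, let $Y$ be a solution near $A$ that vanishes near $B$. The number $c=\sup_A|d\zeta(Y)|$ is finite, and is zero if $J=\{1\}$. As $F_j$ is compact, the restriction of $\zeta Y$ to $L_j$ has compact support. By (\ref{mass}),
$$
0=\int_{L_j}\dv(\zeta Y)=\int_{L_j}\zeta\dv Y+\int_{L_j}d\zeta(Y)\geq(j-c)\vol(L_j).
$$
This is absurd for $j>c$.

\subsection{Noncompact leaves}

Suppose now that the $F_j$ are noncompact. Let $F$ be their union, {\em endowed with the leaf topology}. It is an $n$-manifold with at most countably many components, none of them compact. Put $F'=F-\bigcup_j\Int P_j$.

\begin{lem}\label{z}
There is a smooth map $z:F\to\R^n$ with the following properties.
\begin{enumerate}
\item[i)] The zeros of $z$ are the points $x_j$, and they are nondegenerate.
\item[ii)] On $F'$, we have $|z|\geq2$, and the differential of $|z|$ has norm at most $1$.
\item[iii)] For every compact $C\subset M$ and every $c>0$, the set $\{x\in F\cap C\,;\,|z(x)|\leq c\}$ is compact in $F$.
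\end{enumerate}
\end{lem}

\Pf We first find a smooth map $e:F-\{x_j\,;\,j\in J\}\to S^{n-1}$ equal to $\pm\xi/|\xi|$ near each $x_j$. If $n=1$, the components of $F$ are lines, and we let $e=\pm1$ change sign at each $x_j$. If $n\geq2$, the only obstruction to extending $\xi/|\xi|$ from $\partial F'$ to $F'$ lies in
$$
H^n(F',\partial F';\mathbb Z)\simeq H^n\big(F,{\textstyle\bigcup_j}P_j;\mathbb Z\big)\simeq H^n(F;\mathbb Z).
$$
This group vanishes because $F$ has no compact component. A continuous extension therefore exists, and we smooth it.

The leaves of a foliation of a complete manifold are complete. So there is a smooth proper function $r:F\to[2,\infty)$ with $|dr|\leq1$: on each component, smooth half the distance to a base point and add a constant, the constants tending to infinity if there are infinitely many components. Change $r$ inside each $P_j$, keeping it smooth and positive away from $x_j$, so that it equals $|\xi|$ near $x_j$. Then $z=re$ satisfies $i)$ and $ii)$. The set in $iii)$ is closed in $F$, and is contained in the union of a compact subset of $F'$ and of the finitely many $P_j$ that meet $C$.
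\cqfd

Let $E=M\times\R^n\times\R$, and write its sections as pairs $(w,v)$. Let $\Omega$ be the set of jets $j^1(w,v)(x)$ with $|v(x)|<1/2$ that satisfy the following condition:
\begin{quote}
$(\ast)$ if $x\in F$ and $|w(x)-z(x)|\leq1$, then $x$ is not a critical point of the function $v-|w-z|^2$ on $F$.
\end{quote}

\begin{lem}
The relation $\Omega$ is open and has property a).
\end{lem}

\Pf Consider a convergent sequence of jets violating $(\ast)$. Their base points stay in a compact subset of $M$, and $z$ is bounded on them. By Lemma~\ref{z}~$iii)$, a subsequence of the base points converges in $F$. The limit jet then violates $(\ast)$. Thus $\Omega$ is open.

Consider the section of $E^1$ along which $w$, $v$ and the formal derivative of $w$ vanish, and the formal derivative of $v$ is $\sum_jc_j\chi_j\,d\xi_1$. It is zero near $B$. For this section, $(\ast)$ concerns only the points of $F$ where $|z|\leq1$, and these lie in the disks $P_j$. It holds as soon as $c_j$ exceeds the maximum of $\partial|z|^2/\partial\xi_1$ on $P_j$.
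\cqfd

\begin{lem}
The relation $\Omega$ is leafwise invariant.
\end{lem}

\Pf We will move the fibers $\R^n$ so that the ball of radius $2$ about $z(x)$ is carried rigidly. Translations would not do, since $dz$ need not be bounded over compact subsets of $M$. The unbounded part of $dz$ will be absorbed by rotations.

Let $e=z/|z|$, viewed as a column vector. Choose a $1$-form $R$ on $F$, with values in the skewsymmetric matrices, equal to $de\,e^T-e\,de^T$ on $F'$. Put $a=dz-Rz$. On $F'$ we have $Rz=|z|\,de$, so that $a=e\,d|z|$ has norm at most $1$. The disks $P_j$ are compact and locally finite in $M$. Hence there is a positive continuous function $\gamma$ on $M$ with $|a_x|<\gamma(x)$ for all $x\in F$.

Put $Z_c=\{(x,w)\in F\times\R^n\,;\,|w-z(x)|\leq c\}$. By Lemma~\ref{z}~$iii)$, the injective immersion $Z_3\to M\times\R^n$ is proper, hence is an embedding with closed image. With a partition of unity we can therefore find linear maps
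$$
\tilde a_{(x,w)}:T_x\F\to\R^n,\qquad\tilde R_{(x,w)}:T_x\F\to\mathfrak{so}(n),
$$
depending smoothly on $(x,w)\in M\times\R^n$, equal to $a_x$ and $R_x$ on $Z_2$, and such that $|\tilde a_{(x,w)}|<\gamma(x)$ everywhere.

Given a leafwise isotopy $\varphi_\tau$ generated by $X_\tau$, consider on $E$ the system
$$
\dot x=X_\tau(x),\qquad\dot w=\tilde a_{(x,w)}(X_\tau)+\tilde R_{(x,w)}(X_\tau)\,w,\qquad\dot v=0 .
$$
The point $x$ describes a compact path, and $|\langle\dot w,w\rangle|\leq\gamma(x)\,|X_\tau(x)|\,|w|$ because $\tilde R$ is skewsymmetric. The trajectories thus exist on all of $[0,1]$, forward and backward. They define an isotopy $\ol\varphi_\tau$ covering $\varphi_\tau$, which is stationary wherever $\varphi_\tau$ is.

The isotopy $\varphi_\tau$ restricts to an isotopy of $F$. On $Z_2$, the second equation reads
$$
\frac{d}{d\tau}\big(w-z(x)\big)=R_x(X_\tau)\big(w-z(x)\big).
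$$
The solutions of this linear equation have constant norm. By uniqueness, they give all the trajectories that meet $Z_2\times\R$. Therefore $\ol\varphi_\tau$ preserves $Z_2\times\R$ and the function $|w-z(x)|$ on it. Since it also preserves $v$, it preserves $\Omega$.
\cqfd

\begin{lem}
The relation $\Omega$ has property b).
\end{lem}

\Pf Let $(w,v)$ be a solution near $A$ that vanishes near $B$. Let $c\geq0$ be a bound for $|w|$ on $A\cap K'$. The support $T$ of $\zeta w|_A$ is a closed subset of $M$ disjoint from $B\cup K$. By Lemma~\ref{z}~$iii)$,
$$
C=\{x\in F\cap T\cap K'\,;\,|z(x)|\leq c+1\}
$$
is a compact subset of the manifold $F-(B\cup K)$. It thus meets only finitely many components of this manifold, and it is empty if $J=\{1\}$. Fix $j$ with $L_j\cap C=\emptyset$.

The closure of $L_j$ in $F$ lies in a compact subset of $A$, so that $w$ is bounded on it. On the frontier of $L_j$ in $F$ we have $\zeta w=0$ and $|z|\geq2$. Using Lemma~\ref{z}~$iii)$ again, we see that
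$$
\{(x,\tau)\in L_j\times[0,1]\,;\,|z(x)-\tau\zeta(x)w(x)|\leq1\}
$$
is compact. The degree modulo $2$ of $z-\tau\zeta w:L_j\to\R^n$ over the origin is therefore defined and independent of $\tau$. For $\tau=0$ it equals $1$, since $x_j$ is the only zero of $z$ in $L_j$. Hence $z-\zeta w$ vanishes at some point $p$ of $L_j$.

The compact set $N_j=\{x\in L_j\,;\,|z-\zeta w|\leq1\}$ does not meet $K'$. Indeed, at a common point we would have $2\leq|z|\leq c+1$ and $\zeta w\neq0$, and this point would belong to $C$. So $\zeta=1$ near $N_j$. The function $v-|w-z|^2$ is greater than $-1/2$ at $p$, and smaller than $-1/2$ where $|w-z|=1$. Its maximum on $N_j$ is thus attained at a point where $|w-z|<1$. That point is interior to $N_j$ in $F$, hence critical, in contradiction with $(\ast)$.
\cqfd

This completes the proof of Proposition~\ref{necessary}.

\section{The proofs}\label{proofs}

\noindent{\em Proof of Theorem~\ref{main}.} Convexity is sufficient by Proposition~\ref{sufficient}. It is necessary by Proposition~\ref{necessary}: the h-principle for extensions, applied to the section in $a)$, would give a solution excluded by $b)$.
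\cqfd

\noindent{\em Proof of Theorem~\ref{global}.} Proposition~\ref{sufficient} shows that $i)$ implies $iv)$, and $iv)$ clearly implies $v)$. Proposition~\ref{necessary}, with $A=M$ and $B=\emptyset$, shows that $v)$ implies $i)$.

Assume $i)$, and let $f$ be given by Proposition~\ref{subharmonic}. Any function close enough to $f$ in the fine $C^2$ topology is positive and proper and has positive leafwise Laplacian, hence has no leafwise local maxima. By Thom's transversality theorem, the $\F$-generic functions are dense in the fine $C^\infty$ topology \cite[\S3.3]{B}. This proves $iii)$, which trivially implies $ii)$.

Finally, let $f$ be as in $ii)$, let $K$ be compact, and let $L$ be a bounded leaf of $M-K$. By Lemma~\ref{max}, the maximum of $f$ on $\ol L$ is attained in $K$. So $K$ is not empty, and $L$ lies in the compact set $\{f\leq\max_Kf\}$. This is $i)$.
\cqfd

\noindent{\em Proof of Corollary~\ref{compact}.} For $A$ compact, (C2) is automatic, and $(A,\emptyset)$ is $\F$-convex exactly when $A$ contains no leaf. It remains to exhibit a foliated invariant relation for which the h-principle fails when $A$ contains a leaf. Let $\Omega_{\max}\subset J^2(M,\R)$ be the complement of the closed set of jets whose leafwise differential vanishes and whose leafwise Hessian is negative semidefinite (compare the introduction of \cite{B}). It is open and foliated invariant. A Riemannian metric, taken as second derivative over the zero $1$-jet, gives a section. Solutions have no leafwise local maxima. By Lemma~\ref{max}, there is none near the closure of a bounded leaf.
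\cqfd

\noindent{\em Proof of Theorem~\ref{foliated}.} If $(M,\F)$ is open, then $(M,\emptyset)$ is $\F$-convex. The sets $B_i$ of Lemma~\ref{exhaustion} are then compact and arbitrarily large, and the pairs $(M,B_i)$ are $\F$-convex. Theorem~\ref{main} applies to all of them.

Conversely, the h-principle for $\Omega_{\max}$ excludes bounded leaves. To check (C2), consider the open, foliated invariant relation on real functions
$$
\Omega_0=\{\,j^1h(x)\,;\ h(x)<0\ \mbox{ or }\ dh(x)|_{T_x\F}\neq0\,\}.
$$
Let $K$ be compact. Choose a compact neighborhood $K'$ of $K$ such that $\Omega_0$ satisfies the h-principle for extensions on $(M,K')$. We show that every bounded leaf $L$ of $M-K$ lies in $K'$.

The closure of $L$ meets $K$, for otherwise $L$ would be a bounded leaf of $\F$. So $L$ contains a point $x$ of $K'$. Suppose that $L\not\subset K'$. By Lemma~\ref{pocket}, $x$ lies in a pocket $\Lambda$ in $M-K$ whose floor misses $K'$. Let $\beta$ be the function of Lemma~\ref{barrier}, scaled so that $\beta(x)=2$, and put $h=\beta-1$. The set where $h\geq0$ and $\partial_th\geq0$ is a compact subset of $\Lambda-K'$. Let $\nu\geq0$ have compact support in $\Lambda-K'$ and exceed $\partial_th$ on that set. Then $(h,dh-\nu\,dt)$ is a section of $\Omega_0$ that is holonomic near $K'$.

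There is thus a solution on $M$ that equals $h$ on $K'$. Its value is $-1$ on $K$ and $1$ at $x$. By Lemma~\ref{max}, it has a leafwise local maximum at which it is positive. This contradicts the definition of $\Omega_0$.
\cqfd

\section{Examples}\label{examples}

We begin with the case left undecided in \cite[\S7]{B}. It is noted there that the h-principle for such fibrations already follows from Gromov's theorem.

\begin{prop}
If the fiber $N$ of a locally trivial fibration $\pi$ has no compact component, the foliation by the components of the fibers is open.
\end{prop}

\Pf No leaf is bounded. Given a compact set $K$, cover $\pi(K)$ by finitely many compact sets $C_i$ near which $\pi$ is trivial. Over $C_i$, the set $K$ lies in $C_i\times N_i$, where $N_i\subset N$ is a compact submanifold with boundary, of codimension zero. Each relatively compact component of $N-N_i$ is adjacent to a component of $\partial N_i$, so there are finitely many of them. Adding them to $N_i$ gives a compact set $N'_i$. The hull of $K$ lies in $\bigcup_iC_i\times N'_i$, and Theorem~\ref{global} applies.
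\cqfd

\begin{prop}
Let $W$ be a compact manifold with a foliation transverse to its boundary. The interior $M$ of $W$ is an open foliated manifold if and only if every leaf meets $\partial W$.
\end{prop}

\Pf Choose a collar of $\partial W$ whose segments lie in leaves. A leaf that misses $\partial W$ misses the collar and is bounded in $M$. The other leaves are unbounded in $M$. A compact set $K\subset M$ misses a thinner collar, and every leaf of $M-K$ that meets this thinner collar is unbounded. So (C2) always holds.
\cqfd

In particular, if a closed transversal of complementary dimension meets every leaf of a closed foliated manifold, its complement is open. This extends to all codimensions the examples obtained in \cite[\S7]{B} by removing transverse circles.

\begin{ex}\label{sphere}{\rm
Let $M=\R^{n+1}-\{0\}$ be foliated by the level sets of the last coordinate $y$, and let $A$ be the unit sphere. The h-principle holds near $A$ by Corollary~\ref{compact}. However, no open neighborhood $V\subset M$ of $A$ is an open foliated manifold. Indeed, let $y_0<1$ be the greatest height of a point of the unit ball outside $V$. The horizontal slices of the open ball at heights $y_0<y<1$ consist of leaves of $V-A$ that are relatively compact in $V$. Their union is not relatively compact in $V$.
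}\end{ex}

\begin{ex}\label{ray}{\rm
Let $M$ be the complement of the ray $\{0\}\times(-\infty,0]$ in $\R^n\times\R$, with the horizontal foliation. No leaf is bounded, but the hull of $S^{n-1}\times[0,1]$ is unbounded. So the h-principle for open, leafwise invariant relations holds near every compact set and fails on $M$.

This failure is not seen by {\em natural} relations, those whose sections and solutions pull back functorially and continuously under foliated open embeddings. The embeddings $(\xi,y)\mapsto(\xi,(1-\tau)y+\tau e^y)$ send $M$ into itself and $M'=\R^n\times(0,\infty)$ into itself, and the last one sends $M$ into $M'$. For a natural relation, restriction to $M'$ is therefore a homotopy equivalence on sections and on solutions. Since $M'$ is open, $j^k$ is a weak homotopy equivalence on $M$ for every open natural relation. The relations of Section~\ref{relations} thus have to depend on the foliated manifold.
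}\end{ex}

\section{Application to Poisson geometry}\label{Poisson}

A regular Poisson structure with symplectic foliation $\F$ amounts to a nondegenerate section of $\Lambda^2T^*\F$ that is closed for the leafwise differential $d_\F$. Fix a $d_\F$-closed tangential $2$-form $\theta$. The condition that $\theta+d_\F\alpha$ be nondegenerate is an open relation $\Omega_\theta$ on tangential $1$-forms $\alpha$. It is leafwise invariant, by Giroux's lift \cite[\S8]{B}
$$
\varphi_\tau\cdot\alpha=\varphi_\tau^*\alpha+\int_0^\tau\varphi_r^*\big(i(X_r)\theta\big)\,dr,
$$
which satisfies $\theta+d_\F(\varphi_\tau\cdot\alpha)=\varphi_\tau^*(\theta+d_\F\alpha)$.

\begin{thm}
Let $(A,B)$ be $\F$-convex. Let $\omega$ be a nondegenerate tangential $2$-form defined near $A$, which has the form $\theta+d_\F\alpha_0$ near $B$. Then $\omega$ is homotopic near $A$, through nondegenerate forms that agree with it near $B$, to a leafwise symplectic form $\theta+d_\F\alpha$.
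\end{thm}

\Pf The map $j^1\alpha(x)\mapsto(\theta+d_\F\alpha)(x)$ is a surjective morphism of affine bundles. So $\omega$ lifts to a section of $\Omega_\theta$ equal to $j^1\alpha_0$ near $B$. Apply Theorem~\ref{main} and project the homotopy. As $\Omega_\theta$ is open, the resulting solution can be smoothed without changing it near $B$.
\cqfd

\begin{cor}
Suppose that $\F$ admits a nondegenerate tangential $2$-form. Then every compact set that contains no leaf has a neighborhood on which $\F$ is the symplectic foliation of a Poisson structure.
\end{cor}

When $M$ is closed, such a foliation therefore carries a Poisson structure outside any open set that meets all the leaves. The corollary also applies to the main example of \cite{B-f}, a submersion with noncompact connected fibers that admits a nondegenerate tangential $2$-form but no leafwise symplectic form. That foliation has no bounded leaf, so each of its bounded open subsets carries a leafwise symplectic form. The obstruction found in \cite{B-f} lies entirely at infinity.

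\end{document}
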